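\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Time--Data Tradeoff\\ for Linear Inverse Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oymak, Recht and Soltanolkotabi showed that projected gradient descent recovers a structured signal from $m$ Gaussian measurements at the linear rate $\kappa\sqrt{8m_0/m}$. Here $m_0$ measures the complexity of the signal, and $\kappa$ is $1$ for a convex constraint and $2$ for a nonconvex one. In this paper we give a short proof of this theorem, with the same rate and noise term, a smaller failure probability and an arbitrary starting point. The original proof rests on the comparison theorems of both Slepian and Gordon. We replace the two by one differentiation, carried out in full, which yields an inequality of Khaoulani. We also dispense with projections onto cones, a case analysis and a monotonicity property of the gamma function. The only probabilistic results we quote are Gaussian integration by parts and Gaussian concentration.
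\end{abstract}

\section{Introduction}

Additional measurements can make an inverse problem faster to solve. Oymak, Recht and Soltanolkotabi \cite{ORS} quantified this effect for projected gradient descent, with constants small enough to be compared with experiments. Those constants account for most of the length of their proof, which raises some questions.
\begin{itemize}
\item Do upper and lower bounds on the measurement map require different tools?
\item How much of the geometry of projections is needed?
\item Can the explicit constants be derived from first principles in a page or two?
\end{itemize}
In this paper we give such a derivation. The main point is that a norm is usually compared with other Gaussian quantities by writing it as a maximum of linear forms. That step turns the upper bound into a max--max problem and the lower bound into a min--max problem. If one uses only that the norm is Lipschitz, the two problems become one, and a few lines of calculus solve it.

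\subsection{Recovering structured signals by projected gradients}

Fix a signal $x\in\R^n$ and a noise vector $w\in\R^m$. We observe $y=Ax+w$, where $A\in\R^{m\times n}$. Prior knowledge is encoded by a function $f:\R^n\to\R$ with closed sublevel sets, and we put $\K=\{z: f(z)\le f(x)\}$. Given a starting point $z_0$ and a learning parameter $\mu>0$, projected gradient descent (PGD) computes
\begin{equation}\label{pgd}
z_{\tau+1}=\mathcal P_{\K}\big(z_\tau+\mu A^*(y-Az_\tau)\big),
\end{equation}
where $\mathcal P_\K$ returns any nearest point of $\K$. We set $\kappa_f=1$ if $f$ is convex and $\kappa_f=2$ otherwise. Norms of vectors are Euclidean, and $\mathcal B^n$ is the unit ball.

\subsection{Rates of convergence from a restricted bilinear form}

After the first step, the error $z_\tau-x$ can point in only a limited set of directions.

\begin{definition}[Error directions]
Let $\Dc=\K-x$ be the descent set and let $\Cc$ be any closed cone containing it. Let $v_0=(z_0-x)/\nm{z_0-x}$, with $v_0=0$ if $z_0=x$. We put
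\[
\T=\Cc\cap\mathcal B^n,\qquad \T_0=\T\cup\{v_0\}.
\]
\end{definition}

\begin{theorem}\label{det}
For any matrix $A$, define
\[
\rho(\mu)=\sup_{u\in\T,\,v\in\T_0}u^*(I-\mu A^*A)v,\qquad \xi(\mu)=\mu\sup_{u\in\T}u^*A^*w .
\]
Then the iterates \eqref{pgd} satisfy
\[
\nm{z_\tau-x}\le(\kappa_f\rho(\mu))^\tau\nm{z_0-x}+\kappa_f\,\xi(\mu)\sum_{k=0}^{\tau-1}(\kappa_f\rho(\mu))^k .
\]
\end{theorem}

When $z_0=0\in\K$ we have $\T_0=\T$, and this is \cite[Theorem 1.2]{ORS}. For random $A$, both $\rho(\mu)$ and $\xi(\mu)$ are governed by the following measure of size.

\begin{definition}[Gaussian width]
For a nonempty bounded set $\Sc\subset\R^n$, let $\omega(\Sc)=\E\sup_{v\in\Sc}\ip gv$, where $g\sim\mathcal N(0,I_n)$.
\end{definition}

Section \ref{results} states the convergence theorems. Section \ref{prior} credits the ideas we use, and Section \ref{discussion} compares our argument with the original. The proofs are in Section \ref{proofs}.

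\section{Theoretical results for Gaussian maps}\label{results}

From now on $A$ has independent $\mathcal N(0,1)$ entries, while $x$, $w$ and $z_0$ are deterministic.

\begin{definition}[Phase transition function \cite{ORS}]
Let $\phi(t)=\sqrt2\,\Gamma(\frac{t+1}2)/\Gamma(\frac t2)$ and $b_m=\phi(m)$. Write $\omega=\omega(\T)$. For $\eta>0$, define $m_0$ by $\phi(m_0)=\omega+\eta$.
\end{definition}

Thus $m_0\approx(\omega+\eta)^2$. For convex $f$ and the smallest cone $\Cc$, this is essentially the number of measurements at which recovery becomes possible \cite{CRPW,ALMT}.

\subsection{Linear convergence with the greedy learning parameter}

The main result is the following.

\begin{theorem}\label{main}
Let $\mu=1/b_m^2$ and suppose that $m>8\kappa_f^2m_0$. With probability at least $1-3e^{-\eta^2/8}$, the iterates \eqref{pgd} satisfy, for all $\tau\ge0$,
\[
\nm{z_\tau-x}\le\Big(\frac{8\kappa_f^2m_0}{m}\Big)^{\tau/2}\nm{z_0-x}
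+\sqrt{\frac\pi2}\,\frac{\kappa_f}{1-\sqrt{8\kappa_f^2m_0/m}}\,\frac{\sqrt{m_0}}m\,\nm w .
\]
\end{theorem}

The choice $z_0=0$ gives \cite[Theorem 2.2]{ORS}, where the probability is $1-9e^{-\eta^2/8}$. The proof given there uses that the initial error $-x$ lies in $\Cc$. This holds when $f(0)\le f(x)$, but it is not among the hypotheses. Adjoining $v_0$ to $\T$ covers the general case.

\subsection{Other learning parameters for convex penalties}

The two refinements of this theorem given in \cite{ORS} for convex $f$ follow from the same tools.

\begin{theorem}\label{convex}
Let $f$ be convex and $m>4m_0$. Put $s=\sqrt{m_0/m}$ and $q=1+(1-s)^2$. Let $\mu=\lambda/b_m^2$, where $\lambda>0$ satisfies
\[
d:=2-\lambda q>0\qquad\text{and}\qquad \rho_\lambda:=1-\lambda(1-2s)+\frac{\lambda^2s^2}{d}<1 .
\]
With probability at least $1-3e^{-\eta^2/8}-e^{-\eta^2/2}$, for all $\tau\ge0$,
\[
\nm{z_\tau-x}\le\rho_\lambda^\tau\,\nm{z_0-x}+\frac{1.04\,\lambda}{1-\rho_\lambda}\,\frac{\sqrt{m_0}}m\,\nm w .
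\]
\end{theorem}

For $\lambda=1$ and $m>\frac{7+3\sqrt5}2m_0$ we get $\rho_1=2s+\frac s{2-s}\le\frac{3+\sqrt5}2s$, the improvement stated after \cite[Theorem 2.2]{ORS}. In general, substituting $\lambda=(2-d)/q$ gives
\[
q^2(\rho_\lambda-1)=4s^2/d+2(1-s)^3d-2s^2-4(1-s)^3 .
\]
The best choice is $d=\sqrt2\,s(1-s)^{-3/2}$, which is less than $2$ because $s<1/2$. It yields
\[
\rho_\lambda=1-2q^{-2}\big(\sqrt2(1-s)^{3/2}-s\big)^2<1 .
\]
Since $1.04\lambda<2.08/q<\frac45\sqrt{2\pi}$, we recover \cite[Theorem 2.4]{ORS}, which gives linear convergence as soon as $m>4m_0$.

\section{Prior Art}\label{prior}

Agarwal, Negahban and Wainwright \cite{ANW} proved geometric convergence of PGD for decomposable norms, with unspecified constants. The results above, for general $f$ and with explicit constants, are due to Oymak, Recht and Soltanolkotabi \cite{ORS}, and we know of no other proof of them. We keep their reduction to a restricted bilinear form, their use of polarization and their noise estimate. The quadratic bound behind Theorem \ref{convex} is also theirs, and the nonconvex case of \eqref{proj} occurs inside the proof of their Lemma 6.4.

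Uniform bounds on $\nm{Av}$ with sharp constants are usually derived from the comparison theorems of Slepian \cite{Sle} and Gordon \cite{Gor85,Gor88}. The deviation inequalities of Schechtman \cite{Sch} and of Liaw, Mehrabian, Plan and Vershynin \cite{LMPV} give both bounds at once. However, they rely on the majorizing measure theorem and have unspecified constants, so they do not give Theorem \ref{main}.

The comparison that we use, Lemma \ref{compare}, is due to Khaoulani \cite[Theorem 1]{Kha}, who proved it by interpolation and applied it to Dvoretzky's theorem. The idea of applying it to an absolute deviation appears, for subsets of the sphere, in \cite[Corollary 2]{Kha}. We reprove the lemma, shortening the interpolation by means of the smooth maximum that Chatterjee \cite{Cha} used for the Sudakov--Fernique inequality. Our contribution is the shorter route to Theorem \ref{main}, not a new comparison inequality.

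\section{Discussion}\label{discussion}

Four parts of the original proof of Theorem \ref{main} are no longer needed.
\begin{itemize}
\item \textbf{The two comparison theorems.} In \cite[Lemma 6.8 and Appendix A]{ORS}, the upper bound on $\nm{Av}$ invokes Slepian's inequality and the lower bound invokes Gordon's min--max theorem. Each has its own auxiliary process and tail estimate. Here the single computation \eqref{sign} gives both bounds, and no min--max problem arises.
\item \textbf{Projections onto cones.} We never project onto $\Cc$. The inequality \eqref{proj} does the work of \cite[Lemmas 6.1--6.4]{ORS}.
\item \textbf{The digamma function.} The monotonicity of $\phi(t)/\sqrt t$ \cite[Lemma 6.9 and Appendix B]{ORS} is not used. Our tail bound leaves enough room for the crude estimates \eqref{chi}.
\item \textbf{The case analysis.} In \cite[Section 6.3.3]{ORS}, short and long vectors $u+v$ are treated separately. The estimate \eqref{polar} covers both.
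\end{itemize}
We do not improve the constant $8$. Nor do we revisit the results of \cite{ORS} on conservative learning parameters, lower bounds, mistuned constraints or non-Gaussian maps.

\section{Proofs}\label{proofs}

Throughout, $a\sim\mathcal N(0,I_m)$ and $g\sim\mathcal N(0,I_n)$ are independent of each other and of $A$. We quote two textbook facts.

The first is Gaussian integration by parts in its interpolation form \cite[Lemma 7.2.7]{Ver}. Let $X,Y$ be independent centered Gaussian vectors of the same dimension, and let $\Phi$ be $C^2$ with bounded first and second derivatives. Then $Z_t=\sqrt t\,X+\sqrt{1-t}\,Y$ satisfies
\begin{equation}\label{interp}
\frac{d}{dt}\E\Phi(Z_t)=\frac12\E\sum_{k,l}\big(\E X_kX_l-\E Y_kY_l\big)\,\partial_k\partial_l\Phi(Z_t),\qquad 0<t<1 .
\end{equation}
The second is Gaussian concentration \cite[Theorem 5.6]{BLM}. If $W$ is an $L$-Lipschitz function of a standard Gaussian vector, then
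\begin{equation}\label{conc}
\mathbb P\{W>\E W+Lt\}\le e^{-t^2/2},\qquad t>0 .
\end{equation}

Since $\phi(t)=\E\sqrt{\chi^2_t}$, we have $b_m=\E\nm a$ and, by Jensen's inequality, $\phi(t)\le\sqrt t$. The identity $\Gamma(t+1)=t\Gamma(t)$ gives $\phi(m)\phi(m+1)=m$. Hence
\begin{equation}\label{chi}
\omega+\eta\le\sqrt{m_0},\qquad b_m^2\ge\frac{m^2}{m+1},\qquad \E\big|\nm a-b_m\big|\le\sqrt{m-b_m^2}\le1 .
\end{equation}

\subsection{The deterministic recursion (Proof of Theorem \ref{det})}

Put $h_\tau=z_\tau-x$. By \eqref{pgd}, $h_{\tau+1}$ is a point of $\Dc$ nearest to $\tilde h=(I-\mu A^*A)h_\tau+\mu A^*w$. Since $0\in\Dc$, we have $\nm{\tilde h-h_{\tau+1}}^2\le\nm{\tilde h}^2$. If $\Dc$ is convex, first-order optimality in the direction of $0$ gives $\ip{\tilde h-h_{\tau+1}}{h_{\tau+1}}\ge0$. Expanding, we obtain in either case
\begin{equation}\label{proj}
\nm{h_{\tau+1}}^2\le\kappa_f\ip{h_{\tau+1}}{\tilde h}.
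\end{equation}
Write $h_{\tau+1}=\nm{h_{\tau+1}}u$ and $h_\tau=\nm{h_\tau}v$ with $u\in\T$ and $v\in\T_0$, taking the direction of a zero vector to be $0$. Then
\[
\nm{h_{\tau+1}}\le\kappa_f\ip u{\tilde h}\le\kappa_f\rho(\mu)\nm{h_\tau}+\kappa_f\,\xi(\mu).
\]
As $0\in\T$, we have $\rho(\mu)\ge0$, and the theorem follows by induction. \qed

\subsection{A Gaussian comparison inequality}

\begin{lemma}[Khaoulani]\label{compare}
Let $v_1,\dots,v_N\in\R^n$ and let $F_1,\dots,F_N:\R^m\to\R$ be $1$-Lipschitz. Then
\[
\E\max_i F_i(Av_i)\le\E\max_i\big\{F_i(\nm{v_i}a)+\ip g{v_i}\big\}.
\]
\end{lemma}

\begin{proof}
Convolution with a narrow Gaussian density approximates $F_i$ uniformly and keeps it $1$-Lipschitz. So we may assume that each $F_i$ is smooth with bounded second derivatives. For $\beta>0$, define functions of $(\alpha_i,\gamma_i)_{i\le N}\in(\R^m\times\R)^N$ by
\[
\Phi=\frac1\beta\log\sum_ie^{\beta(F_i(\alpha_i)+\gamma_i)},\qquad p_i=e^{\beta(F_i(\alpha_i)+\gamma_i-\Phi)} .
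\]
The $p_i$ are positive and sum to $1$, and
\[
\partial_{\gamma_i}\partial_{\gamma_j}\Phi=\beta(p_i\delta_{ij}-p_ip_j),\qquad
\nabla_{\alpha_i}\!\cdot\nabla_{\alpha_j}\Phi=-\beta p_ip_j\ip{\nabla F_i}{\nabla F_j}\quad(i\ne j).
\]
Apply \eqref{interp} to $X=(Av_i,0)_{i\le N}$ and $Y=(\nm{v_i}a,\ip g{v_i})_{i\le N}$. The difference of their covariances vanishes on the blocks $(\alpha_i,\gamma_j)$ and equals $-\ip{v_i}{v_j}$ at $(\gamma_i,\gamma_j)$. On the block $(\alpha_i,\alpha_j)$ it equals $-c_{ij}I_m$, where
\[
c_{ij}=\nm{v_i}\nm{v_j}-\ip{v_i}{v_j},\qquad\text{so that}\qquad 0\le c_{ij}\le\tfrac12\nm{v_i-v_j}^2 .
\]
In particular $c_{ii}=0$. The sum in \eqref{interp} is therefore
\begin{equation}\label{sign}
\beta\sum_{i,j}p_ip_j\Big(c_{ij}\ip{\nabla F_i}{\nabla F_j}-\tfrac12\nm{v_i-v_j}^2\Big)\le0,
\end{equation}
because $\nm{\nabla F_i}\le1$. Thus $\E\Phi(X)\le\E\Phi(Y)$. Finally, $\Phi$ is within $\beta^{-1}\log N$ of $\max_i\{F_i(\alpha_i)+\gamma_i\}$, and we let $\beta\to\infty$.
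\end{proof}

\begin{corollary}\label{dev}
Let $\Sc\subset\mathcal B^n$ be nonempty. With probability at least $1-e^{-\eta^2/8}$,
\[
\sup_{v\in\Sc}\big|\nm{Av}-b_m\nm v\big|\le\omega(\Sc)+1+\eta/2 .
\]
\end{corollary}

\begin{proof}
For $v_1,\dots,v_N\in\Sc$, take $F_i(\alpha)=\big|\nm\alpha-b_m\nm{v_i}\big|$. Then $F_i(\nm{v_i}a)\le\big|\nm a-b_m\big|$, so Lemma \ref{compare} and \eqref{chi} give $\E\max_iF_i(Av_i)\le1+\omega(\Sc)$. By monotone convergence along a dense sequence in $\Sc$, the expected supremum obeys the same bound. The supremum is $1$-Lipschitz in $A$ for the Frobenius norm, so \eqref{conc} with $t=\eta/2$ completes the proof.
\end{proof}

\subsection{Controlling the noise and the rate for $\mu=1/b_m^2$ (Proof of Theorem \ref{main})}

We may assume that $\eta\ge5/2$, since otherwise $3e^{-\eta^2/8}>1$. Put $s=\sqrt{m_0/m}$. We have $m>4m_0\ge4\eta^2\ge25$, so \eqref{chi} gives $b_m^{-2}\le1.04/m$ and
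\begin{equation}\label{room}
b_ms\ge\sqrt{m_0}\Big(1-\frac1{2m}\Big)\ge\sqrt{m_0}-\frac1{8\sqrt{m_0}}\ge\omega+\eta-0.05\ge\omega+1.2+\frac\eta2 .
\end{equation}

\noindent\textbf{The noise.} The vector $A^*w$ has the law of $\nm w g$. By \eqref{conc}, with probability at least $1-e^{-\eta^2/2}$,
\begin{equation}\label{noise}
\xi(b_m^{-2})\le\frac{\omega+\eta}{b_m^2}\nm w\le1.04\,\frac{\sqrt{m_0}}m\nm w .
\end{equation}

\noindent\textbf{The rate.} Since $0\in\T$, we have $\omega(\T_0)\le\omega+\E\max\{\ip g{v_0},0\}\le\omega+0.4$. The two sets $\frac12(\T\pm\T_0)\subset\mathcal B^n$ therefore have width at most $\omega+0.2$. By Corollary \ref{dev} and \eqref{room}, with probability at least $1-2e^{-\eta^2/8}$, every $v$ in either set satisfies
\begin{equation}\label{good}
\big|\nm{Av}/b_m-\nm v\big|\le s .
\end{equation}
On this event, take $u\in\T$ and $v\in\T_0$, and put $v_\pm=(u\pm v)/2$ and $r_\pm=\nm{v_\pm}$. Then $r_+^2+r_-^2\le1$, and $\nm{Av_\pm}/b_m=r_\pm+\delta_\pm$ with $|\delta_\pm|\le s$. Let $\theta=\sqrt2\,s<1$. Polarization and the inequality $2|r\delta|\le\theta r^2+\delta^2/\theta$ give
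\begin{align}
u^*(I-b_m^{-2}A^*A)v&=\big[r_+^2-(r_++\delta_+)^2\big]-\big[r_-^2-(r_-+\delta_-)^2\big]\nonumber\\
&\le\theta(r_+^2+r_-^2)+\Big(\frac1\theta-1\Big)\delta_+^2+\Big(\frac1\theta+1\Big)\delta_-^2
\le\theta+\frac{2s^2}\theta=\sqrt8\,s .\label{polar}
\end{align}
Thus $\kappa_f\rho(b_m^{-2})\le\sqrt{8\kappa_f^2m_0/m}<1$. Insert this bound and \eqref{noise} into Theorem \ref{det}, sum the geometric series, and note that $1.04<\sqrt{\pi/2}$. The failure probability is at most $2e^{-\eta^2/8}+e^{-\eta^2/2}\le3e^{-\eta^2/8}$. \qed

\subsection{Controlling the rate for convex penalties (Proof of Theorem \ref{convex})}

Again we may assume $\eta\ge5/2$. The estimates \eqref{room} and \eqref{noise} required only $m>4m_0$ and $\omega(\T)\le\omega$. They therefore remain valid if we keep $\omega$ and $m_0$ fixed and shrink $\Cc$ to the closed conic hull of $\Dc$, which is convex. Since $\xi(\mu)=\lambda\,\xi(b_m^{-2})$, it suffices by Theorem \ref{det} to show that $\rho(\mu)\le\rho_\lambda$ with probability at least $1-3e^{-\eta^2/8}$. Note that $\rho_\lambda$ is the maximum of the quadratic
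\[
Q(r)=1-\lambda(1-2s)+2\lambda sr-dr^2 .
\]

\noindent\textbf{Directions in the cone.} By Corollary \ref{dev}, \eqref{good} holds on $\T$ and on $\frac12(\T-\T)$ with probability at least $1-2e^{-\eta^2/8}$. For $u,v\in\T$, define $v_\pm$ and $r_\pm$ as before. Now $v_+\in\Cc$, so $\nm{Av_+}\ge b_m(1-s)r_+$ by homogeneity. Also $\lambda(1-s)^2\le\lambda q/2<1$ and $r_+^2\le1-r_-^2$. Hence
\[
u^*(I-\mu A^*A)v\le\big(1-\lambda(1-s)^2\big)r_+^2-r_-^2+\lambda(r_-+s)^2\le Q(r_-)\le\rho_\lambda .
\]

\noindent\textbf{The initial direction.} It remains to treat $v_0\notin\T$, which can occur only if $z_0\notin\K$. Let $\Pi=I-v_0v_0^*$. Since $Av_0$ and $A\Pi$ are independent, $A^*Av_0$ has the law of $\nm a^2v_0-\nm a\,\Pi g$. In this representation, put $r=\nm a/b_m$ and $\sigma=\sup_{u\in\T}\ip u{\Pi g}/b_m\ge0$. For all $u\in\T$,
\begin{equation}\label{first}
u^*(I-\mu A^*A)v_0\le|1-\lambda r^2|+\lambda r\sigma=\max\big\{1-\lambda r(r-\sigma),\ \lambda r(r+\sigma)-1\big\}.
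\end{equation}
The variable $W=b_m(2|r-1|+\sigma)$ is $\sqrt5$-Lipschitz in $(a,g)$, and $\E W\le2+\omega$ by \eqref{chi} and Jensen's inequality. By \eqref{room},
\[
2b_ms\ge2\omega+2\eta-0.1\ge2+\omega+\sqrt5\,\eta/2 .
\]
So \eqref{conc} gives $|r-1|+\sigma/2\le s$ with probability at least $1-e^{-\eta^2/8}$. On this event, the identity $r(r\pm\sigma)=(r\pm\sigma/2)^2-\sigma^2/4$ yields $r(r-\sigma)\ge1-2s$ and $r(r+\sigma)\le(1+s)^2$. The right side of \eqref{first} is then at most $\max\{Q(0),Q(1)\}\le\rho_\lambda$. \qed

\end{document}
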